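# Bounded Schedules and Decidable Reachability for Water Transport on Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Water transport on a graph is a basic model of controlled averaging. Every vertex is a barrel, every edge is a pipe, and water runs only downhill through the pipes that a controller opens. The same dynamics describes income transfers, diffusion in plasmas, and thermal processes. Since schedules can be arbitrarily long, it is not clear that the best one can be found.

We show that the convex hull of all linear maps a controller can realise is a polytope, whose vertices come from schedules of at most exponential length. Hence the highest level attainable in a given barrel is computable, and the length of an optimal schedule is bounded independently of the initial levels. We also show that exact reachability is decidable on every graph. The proofs adapt two ideas from the theory of continuous counters: gatherings and the redistribution of firing fractions.

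Finally, we prove that the length bound for the polytope must depend on the capacities of the barrels.

## 1 Introduction

Many processes consist of local steps that bring neighbouring values closer together. In the *water transport problem*, which arose from opinion dynamics [5, 10], a controller opens pipes between barrels in order to raise the level in one of them as far as possible. The model has been found independently several times. It appears as equalizing processes in chemistry [11], as Dalton transfers in welfare economics [9], as the diffusion polytope in plasma physics [6], and as partial thermalization in quantum thermodynamics [7].

Analysing it meets two obstacles. First, there is no evident bound on the length of a useful schedule, because the same pipe can be used again and again, in both directions. Second, the permitted direction of flow depends on the current levels, so the reachable set is not convex.

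For complete graphs, finite descriptions of the reachable set are known [7, 9, 11]. Hay, Schiff and Fisch [6] determine extreme points for certain paths and cycles. On general graphs, maximizing the level in a barrel is NP-hard [10]. Gollin et al. [4] proved that the set of profiles reachable by fully levelling connected sets of barrels is compact. An optimal finite schedule therefore exists, but compactness neither bounds its length nor tells us how to recognise it. To our knowledge, three questions have remained open for general graphs:

1. Is the optimum computable, and is it attained by a schedule whose length is bounded in terms of the graph?
2. Does the diffusion polytope have finitely many extreme points?
3. Is it decidable whether one profile can be turned into another?

These are questions about *continuous counters*, since opening a pipe adds a fraction of a fixed vector to the current profile. Balasubramanian, Hague, Majumdar, Thinniyam and Zetzsche [1] recently showed that continuous vector addition systems (CVAS) have effectively regular languages. Their theorem does not apply here, because our transitions are guarded by comparisons between counters. In general, guards are dangerous: zero tests already make continuous reachability undecidable [3]. We show that their method can nevertheless be adapted, and that it answers all three questions positively.

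### 1.1 Outline of Main Results

Consider $n$ barrels with integer capacities summing to $W$. A *sharing* levels a connected set of barrels, and a *transfer* partially levels two adjacent barrels. Our first result is that every product of such moves is a convex combination of products of at most $W^{O(n^2)}$ sharings. For identical barrels, this bound is $n^{O(n^2)}$.

Our second result is that the reachability relation is topologically closed and decidable. We obtain no complexity bound for this problem.

We also show that $\Omega(W)$ sharings are needed in the first result, already for four barrels.

### 1.2 Implications of the Main Results

Every linear objective, such as the level in one barrel or the energy released from a plasma, can be optimized exactly, and the threshold problem is in NEXP. The diffusion polytope is a polytope for every graph.

Closedness gives a bang-bang principle. Whatever can be achieved, even in the limit, by opening pipes at time-dependent rates can be achieved by finitely many moves. Reading capacities as Gibbs weights, we can thus decide which state transformations are possible under master equations with detailed balance on a prescribed coupling graph.

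## 2 Preliminaries and Main Results

### 2.1 Preliminaries

A *network* is a finite graph $G=(V,E)$ with integer capacities $\mu_v\ge 1$. We write $n=|V|$, $\mu(T)=\sum_{v\in T}\mu_v$ and $W=\mu(V)$. A *profile* is a vector $x\in\mathbb R^V$ of levels. We use the inner product $\langle x,y\rangle=\sum_v\mu_vx_vy_v$ with its norm $\|\cdot\|$, and also the maximum norm $\|\cdot\|_\infty$.

There are two kinds of *moves*.

- For a connected set $T\subseteq V$, the *sharing* $\Pi_T$ replaces the levels in $T$ by their $\mu$-weighted mean. It is the orthogonal projection onto the profiles that are constant on $T$.
- For an edge $T$ and $\alpha\in[0,1]$, the map $(1-\alpha)I+\alpha\Pi_T$ is a *transfer*.

Every move is linear and self-adjoint. It fixes constant profiles, preserves $\langle x,\mathbf 1\rangle$, and increases neither norm.

Transfers have a second description. With $e_v$ denoting unit vectors, let $d_{uv}=e_u/\mu_u-e_v/\mu_v$, so that $\langle d_{uv},x\rangle=x_u-x_v$. *Sending the amount* $f>0$ along an edge from $u$ to $v$ turns $x$ into $x-f\,d_{uv}$. This is a transfer exactly if, afterwards, the level of $u$ is still at least that of $v$.

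A *run* is a finite sequence of moves applied to a profile, and we write $x\Rightarrow y$ if some run leads from $x$ to $y$. A *word* is a finite sequence of sharings, and its *operator* is their composition. Let $\mathcal K_m$ be the convex hull of the operators of all words of length at most $m$. Note that $\mathcal K_m\mathcal K_{m'}\subseteq\mathcal K_{m+m'}$.

**Example 2.1.** Take the path $1-2-3$ with unit capacities and $x=(6,0,0)$. Sharing $\{1,2\}$ and then $\{2,3\}$ yields $(3,\frac32,\frac32)$. Sharing all three barrels yields $(2,2,2)$. On a path, non-increasing profiles remain non-increasing, so $2$ is the highest level that barrel 3 can attain.

### 2.2 Main Result – The Polytope Theorem

**Theorem 2.2.** There is an absolute constant $C$ such that, in every network, every product of moves lies in $\mathcal K_m$ for $m=W^{Cn^2}$.

**Corollary 2.3.** For every profile $x$, the convex hull of $\{y: x\Rightarrow y\}$ is a polytope. Every linear objective attains its maximum on this set after at most $W^{Cn^2}$ sharings. For rational input in binary, the maximum is computable, and deciding whether it is at least a given threshold is in NEXP.

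Indeed, one can guess a word of this length and evaluate it exactly, since each sharing multiplies the common denominator by at most $W$.

The diffusion polytope of [6] is generated by sharings along single edges. By Lemma 6.1 below, repeatedly cycling through the edges of a spanning tree of $T$ converges to $\Pi_T$. Hence the closed convex hull of the profiles reachable by edge sharings is the polytope of Corollary 2.3.

### 2.3 Main Result – Decidable Reachability

**Theorem 2.4.** In every network, the relation $\Rightarrow$ is closed. Given a network, a rational profile $x$ and a rational polyhedron $Y$, it is decidable whether $x\Rightarrow y$ for some $y\in Y$.

**Corollary 2.5.** The closure of the set of states reachable from $x$ under
$$\dot z=-\sum_{T\in E}a_T(t)\,(I-\Pi_T)\,z,$$
with bounded measurable rates $a_T\ge0$, is exactly $\{y:x\Rightarrow y\}$.

To see this, note that opening a single pipe for a finite time is a transfer. By the Lie–Trotter formula, every state on a trajectory is therefore a limit of endpoints of runs. Conversely, every move is a limit of such flows.

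### 2.4 A Lower Bound

**Theorem 2.6.** Consider the star whose centre has capacity $1$ and whose three leaves have capacity $Q$. There is $c>0$ such that, for all large $Q$, some product of sharings lies in $\mathcal K_m$ only if $m\ge cQ$.

## 3 Examples and Behaviours

The following examples have unit capacities. They explain why the two main results need different arguments.

### 3.1 Non-Convexity

On the path $1-2-3$, let $x=(3,4,-7)$. Both $x$ and $0$ are reachable from $x$, but $x/2$ is not. Until barrel 1 first loses water, we have $x_1\ge3$ and $x_2\ge x_3$. After it first loses water, the profile is therefore non-increasing, and it stays so. Thus Theorem 2.2 does not decide reachability.

### 3.2 Long Runs

On the same path, let $x=(1,0,-1)$ and track $s_1=x_1$ and $s_2=x_1+x_2$. A move along an edge replaces $s_1$ by a value between $s_1$ and $s_2/2$, or does the same with the roles exchanged. Sharing all barrels sets both to $0$ forever. So $\varepsilon x$ is reachable for all $\varepsilon\in(0,1)$, but only with at least $\log_2(1/\varepsilon)$ moves. For exact reachability, the number of moves cannot be bounded by the network alone.

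### 3.3 Sign Reversal

On a triangle, sharing $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$ gives
$$(2,-1,-1)\to(\tfrac12,\tfrac12,-1)\to(-\tfrac14,\tfrac12,-\tfrac14)\to(-\tfrac14,\tfrac18,\tfrac18).$$
A short word thus reverses the sign of a profile at a bounded loss. A long word that keeps mixing the whole graph leaves only a tiny deviation from the mean, and short words can reproduce this deviation by convex combination. On a path, sign reversal of a monotone profile is impossible, so paths need separate treatment.

## 4 Key Concepts and Proof Overview

### 4.1 Proof Overview

Both proofs proceed by induction on the number of barrels. We cut a run into pieces that essentially live in a disconnected subgraph, where the induction hypothesis applies. If there are few pieces, we are done. If there are many, the run has almost levelled the network, and we replace it as a whole.

Throughout Sections 4.2, 5 and 6, the network is connected and $n\ge2$.

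### 4.2 The Two Replacement Steps

**Rounds.** Let $\operatorname{Var}(x)=\|x-\Pi_Vx\|^2$. If $x$ is not constant, choose two consecutive distinct levels with the largest difference $\gamma$. Let $U$ be the set of barrels above this gap and $L$ the set below it. A move is *crossing* if its set $T$ meets both $U$ and $L$.

The *calm prefix* of a run from $x$ is its longest prefix that contains no crossing sharing and whose crossing transfers send a total amount of at most $\gamma/4$. The *first round* consists of the calm prefix and the next move. It is *complete* if such a next move exists. The rest of the run is cut into rounds in the same way, each time using the gap of the current profile. Moves applied to a constant profile are dropped.

**Theorem 4.1 (Round Decomposition).**

(a) A complete round multiplies the variance by at most $1-1/(8Wn^2)$.

(b) Every round can be replaced by a run with the same endpoints that consists of at most $n+1$ single moves and at most $n+1$ runs in a disconnected spanning subgraph of $G$.

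**Gatherings.** A word is *connecting* if the sets that it shares form a connected hypergraph on $V$. An *$N$-gathering* is a concatenation of $N$ connecting words. By merging factors, it is also an $N'$-gathering for every $1\le N'\le N$.

**Theorem 4.2 (Absorption).** There is $N=W^{O(n)}$ such that the operator of every $N$-gathering lies in $\mathcal K_{12}$.

### 4.3 Proof of the Polytope Theorem

A transfer is a convex combination of the identity and a sharing, so it suffices to consider words. Fix one $N=W^{O(n)}$ that satisfies Theorem 4.2 for all connected induced subgraphs of $G$. We find numbers $m(k)$ such that all words on such a subgraph with at most $k$ vertices have their operators in $\mathcal K_{m(k)}$. We start with $m(1)=0$.

Take a word on a connected subgraph with $k\ge2$ vertices, and repeatedly cut off its shortest connecting prefix. If this succeeds $N$ times, the word is an $N$-gathering, and its operator lies in $\mathcal K_{12}$. Otherwise, the word is a concatenation of at most $N$ non-connecting words and fewer than $N$ single sharings.

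A non-connecting word is a product of at most $k$ commuting words, one for each component of its hypergraph. These components are connected and have fewer than $k$ vertices. We may therefore take
$$m(k)=\max\{12,\;N(k\,m(k-1)+1)\}.$$
Since $n\le W$, this gives $m(n)=W^{O(n^2)}$. If $G$ is disconnected, we treat its components separately. ∎

### 4.4 Proof of Decidable Reachability

**Closedness.** We use induction on $n$, the case $n=1$ being trivial. In a disconnected network, $\Rightarrow$ is the product of the relations of the components, so assume that $G$ is connected. Let $x_i\Rightarrow y_i$ with $(x_i,y_i)\to(x,y)$.

If $y$ is constant, then $y=\Pi_Vx$ and we are done. Otherwise, $\operatorname{Var}(x_i)/\operatorname{Var}(y_i)$ is bounded for large $i$. By Theorem 4.1(a), the runs then have boundedly many rounds.

By Theorem 4.1(b), each pair $(x_i,y_i)$ lies in a composition of boundedly many relations from a finite list. The list consists of the one-move relation and of reachability in the disconnected spanning subgraphs. All these relations are closed, the latter by induction. The intermediate profiles are bounded, so along a subsequence the composition is fixed and they converge. Hence $x\Rightarrow y$.

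**Approximation.** We claim that there is a computable function $b(n,W,\varepsilon)$ with the following property, for rational $0<\varepsilon\le1$. If a network has at most $n$ barrels and total capacity at most $W$, and if $\|x\|_\infty\le1$ and $x\Rightarrow y$, then some run of at most $b(n,W,\varepsilon)$ moves from $x$ ends within $\|\cdot\|_\infty$-distance $\varepsilon$ of $y$.

Again we use induction on $n$ and treat components separately. For connected $G$, choose an integer $k\ge 8Wn^2\ln(W/\varepsilon^2)$.

- If the run has at least $k$ complete rounds, then $\operatorname{Var}(y)\le\varepsilon^2$, because $\operatorname{Var}(x)\le W$. So the single move $\Pi_V$ suffices.
- Otherwise, we may assume that the run consists of at most $k(n+1)$ single moves and at most $k(n+1)$ runs in disconnected subgraphs. By induction, we approximate each of the latter within $\varepsilon/(k(n+1))$. We then apply all resulting moves in order, as linear maps. They do not increase $\|\cdot\|_\infty$, so the errors add up to at most $\varepsilon$.

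This gives a recursion for $b$.

**The algorithm.** Assume $Y\neq\emptyset$, and scale so that $\|x\|_\infty\le1$. Once we fix a sequence of sharings and directed edges, all intermediate profiles are affine in the amounts sent, and the conditions for being a run are linear inequalities. So for each $m$, finitely many linear programs compute the $\|\cdot\|_\infty$-distance from $Y$ to the profiles reachable in at most $m$ moves.

For $j=1,2,\dots$, compute this distance $\delta_j$ for $m=\max\{j,b(n,W,1/j)\}$. Answer *yes* if $\delta_j=0$, and *no* if $\delta_j>1/j$. The second answer is correct by the approximation claim.

If $Y$ is reachable, then eventually $\delta_j=0$. If it is not, then the reachable set is compact and disjoint from the closed set $Y$. Their distance is positive, so eventually $\delta_j>1/j$. ∎

**Division of the proof.** It remains to prove Theorem 4.1, in Section 5, and Theorem 4.2, in Section 6.

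## 5 Round Decomposition

Both parts of Theorem 4.1 rest on one observation. Fix $x$, $\gamma$, $U$ and $L$ as in Section 4.2.

**Lemma 5.1.** Starting from $x$, apply non-crossing moves and send amounts from $U$ to $L$, in any order. If these amounts sum to at most $\gamma/4$, then at all times every level in $U$ exceeds every level in $L$ by at least $\gamma/2$.

*Proof.* A non-crossing move forms convex combinations within one side. It neither lowers the minimum on $U$ nor raises the maximum on $L$. Sending $f$ changes each of these two values by at most $f$, since all capacities are at least $1$. ∎

By induction along the run, all crossing transfers of a round go from $U$ to $L$, and the conclusion of the lemma holds before each of its moves.

*Proof of Theorem 4.1(a).* The difference between the highest and the lowest level of $x$ is at most $n\gamma$, so $\operatorname{Var}(x)\le Wn^2\gamma^2$. No move increases the variance. It therefore suffices to show that a complete round decreases it by at least $\gamma^2/8$.

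Suppose the round ends with a crossing sharing. This sharing involves two levels that differ by at least $\gamma/2$. It decreases the variance by the weighted sum of squared deviations from their common new level, which is at least $(\gamma/2)^2/2$.

Otherwise, the crossing transfers of the round send more than $\gamma/4$ in total. Sending $f$ across a level difference that is $D$ before and $D'\ge0$ afterwards decreases the variance by $f(D+D')$. Since $D\ge\gamma/2$, the total decrease is at least $\gamma^2/8$. ∎

*Proof of Theorem 4.1(b).* We redistribute the amounts sent in the calm prefix. Regard its non-crossing moves as fixed linear maps, and let $A$ be their product. Suppose the $s$-th crossing transfer sends $f_s$ from $u_s$ to $v_s$, and let $A_s$ be the product of the non-crossing moves after it. Then the calm prefix ends in
$$Ax-\sum_s f_s\,A_s\,d_{u_sv_s}.$$

The vectors $(A_sd_{u_sv_s},1)$ lie in the $n$-dimensional space $\mathbf 1^\perp\times\mathbb R$. By Carathéodory's theorem for cones, there are amounts $f'_s\ge0$, at most $n$ of them non-zero, with
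$$\sum_s f'_s\,A_sd_{u_sv_s}=\sum_s f_s\,A_sd_{u_sv_s}\qquad\text{and}\qquad\sum_sf'_s=\sum_sf_s .$$

Now send $f'_s$ instead of $f_s$, and keep the non-crossing maps. The endpoint is unchanged. The non-crossing maps are moves on every profile. By Lemma 5.1, the level of $u_s$ exceeds that of $v_s$ after sending $f'_s$, so these steps are transfers.

The new prefix has at most $n$ crossing transfers. The at most $n+1$ stretches around them are runs in the graph obtained by deleting all edges between $U$ and $L$. Appending the last move of the round, if there is one, completes the proof. ∎

## 6 Absorption of Gatherings

Let $H=\mathbf 1^\perp$. Every operator fixes the constants and preserves $H$, so we identify it with its restriction to $H$. In particular, $\Pi_V$ becomes $0$. We write $a\otimes b$ for the map $z\mapsto\langle b,z\rangle a$.

A *bond* is a set $A\subseteq V$ such that $A$ and $V\setminus A$ are non-empty and connected. Put $\ell_A=\mathbf 1_A-\frac{\mu(A)}{W}\mathbf 1\in H$.

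Fix a spanning tree and number its edges $1,\dots,n-1$. If edge $j$ is $\{u,v\}$, let $A_j$ be the side of the tree that contains $u$, and put $\ell_j=\ell_{A_j}$ and $d_j=d_{uv}$. If $G$ is a path $1-\dots-n$, we arrange that $A_j=\{1,\dots,j\}$.

The $\ell_j$ and the $d_j$ are dual bases of $H$. Hence every operator $M$ can be written as
$$M=\sum_{j,k}c_{jk}\,\ell_j\otimes\ell_k,\qquad c_{jk}=\langle d_j,Md_k\rangle. \tag{1}$$
Since $\|d_j\|^2\le2$, we have $|c_{jk}|\le2\|M\|$. The proof of Theorem 4.2 has three ingredients.

**First Ingredient: Gatherings Are Small.**

**Lemma 6.1.** The operator $M$ of an $N$-gathering satisfies $\|M\|^2\le e^{-N/(8Wn^2)}$.

**Second Ingredient: Short Words Give Rank-One Operators.**

**Lemma 6.2.** For all $j,k$, the set $\mathcal K_{12}$ contains $W^{-11}\ell_j\otimes\ell_k$. If $G$ is not a path, it also contains $-W^{-11}\ell_j\otimes\ell_k$.

**Third Ingredient: Positivity on Paths.**

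**Lemma 6.3.** If $G$ is a path, there is $N=W^{O(n)}$ such that all coefficients $c_{jk}$ of every $N$-gathering are non-negative.

*Proof of Theorem 4.2.* Choose $N=W^{O(n)}$ such that Lemma 6.1 gives $2n^2\|M\|\le W^{-11}$ and, if $G$ is a path, Lemma 6.3 applies. Then $\sum_{j,k}W^{11}|c_{jk}|\le1$. Thus (1) expresses $M$ as a convex combination of $0=\Pi_V$ and operators $\pm W^{-11}\ell_j\otimes\ell_k$. Negative signs occur only if $G$ is not a path. By Lemma 6.2, $M\in\mathcal K_{12}$. ∎

### 6.1 Proof of the First Ingredient

Apply a connecting word to a non-zero $z\in H$. The word contains a sharing that crosses the gap of $z$, so its first round is complete. By Theorem 4.1(a), the word multiplies $\|z\|^2=\operatorname{Var}(z)$ by at most $1-1/(8Wn^2)$. Repeating this $N$ times proves Lemma 6.1. ∎

### 6.2 Proof of the Second Ingredient

For a bond $A$, the operator $P_A=\Pi_A\Pi_{V\setminus A}$ is the orthogonal projection of $H$ onto $\mathbb R\ell_A$. For bonds $B_1,\dots,B_r$, we therefore have
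$$P_{B_1}\cdots P_{B_r}=\kappa\;\ell_{B_1}\otimes\ell_{B_r},\qquad \kappa=\frac{\prod_{i<r}\langle\ell_{B_i},\ell_{B_{i+1}}\rangle}{\prod_{i\le r}\|\ell_{B_i}\|^2}.$$
Moreover,
$$\langle\ell_A,\ell_B\rangle=\mu(A\cap B)-\mu(A)\mu(B)/W \tag{2}$$
is an integer multiple of $1/W$, and $\|\ell_A\|^2\le W$. So if $\kappa\ne0$, then $|\kappa|\ge W^{-(2r-1)}$. Since $\mathcal K_{12}$ is convex and contains $0$, it suffices to find such a product with $r\le6$ and the required sign.

If $G$ is a path, the sets $A_j$ are nested, so (2) gives $\langle\ell_j,\ell_k\rangle>0$. We take $P_{A_j}P_{A_k}$.

If $G$ is not a path, it has three vertices $a,b,c$ whose singletons are bonds. Indeed, either $G$ is a cycle, or it has a vertex of degree at least three and hence a spanning tree with at least three leaves. By (2), the vectors $\ell_{\{a\}},\ell_{\{b\}},\ell_{\{c\}}$ have pairwise negative inner products, and $\langle\ell_A,\ell_{\{a\}}\rangle\ne0$ for every bond $A$. Hence
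$$P_{A_j}P_{\{a\}}P_{A_k}\qquad\text{and}\qquad P_{A_j}P_{\{a\}}P_{\{b\}}P_{\{c\}}P_{\{a\}}P_{A_k}$$
are non-zero multiples of $\ell_j\otimes\ell_k$ with opposite signs. This proves Lemma 6.2. ∎

### 6.3 Proof of the Third Ingredient

Let $G$ be a path. For $z\in H$, put
$$S_j(z)=\langle\ell_j,z\rangle=\sum_{i\le j}\mu_iz_i ,$$
with $S_0=S_n=0$, and let $S(z)=(S_1(z),\dots,S_{n-1}(z))$. Inequalities between such vectors are componentwise.

Plot $S_j$ over the points $p_j=\mu_1+\dots+\mu_j$, with $p_0=0$. Sharing $\{a+1,\dots,b\}$ replaces the graph over $[p_a,p_b]$ by its chord. In particular, sharings preserve the condition $S(z)\ge0$. Put $\theta=W^n$.

**Lemma 6.4.** If $S(z)\ge0$, then after an $n$-gathering we have $S_i\ge S_j/\theta$ for all $1\le i,j<n$.

*Proof.* Call an index $i$ *settled* if $S_i\ge W^{-(n-1-i)}\max_{j\ge i}S_j$. The index $n-1$ is always settled. Let $i<n-1$, and suppose that all larger indices are settled from some moment on. Consider a later sharing of $\{a+1,\dots,b\}$.

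- Suppose $a<i<b$. Afterwards, $S$ is affine and non-negative over $[p_a,p_b]$, so $S_i\ge S_j/W$ for $i\le j\le b$. Since $b=n$ or $b$ is settled, $i$ is now settled.
- Otherwise, $S_i$ is unchanged and $\max_{j\ge i}S_j$ does not increase. So if $i$ was settled, it remains settled.

Every connecting word contains a sharing with $a<i<b$. Each connecting word therefore settles one more index for good. This proves the claim for $j\ge i$, and the case $j\le i$ is symmetric. ∎

Next, we show that long gatherings make profiles almost monotone. Let $q=\lceil2\theta(2n+3)\ln W\rceil$.

**Lemma 6.5.** Let $M$ be the operator of an $n(q+1)$-gathering, and let $S(z)\ge0$. Then $Mz=h+r$, where $h\in H$ is non-increasing and $0\le S(r)\le W^{-3}S(h)$.

*Proof.* Split the word into $q+1$ many $n$-gatherings. Let $z_t$ and $g_t$ be the images of $z$ and $\ell_1$ after $t$ of them. Every $g_t$ is non-increasing, because $\ell_1$ is.

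If $z_1=0$, take $h=r=0$. Otherwise $g_1\ne0$, because $S(z)$ is bounded by a multiple of $S(\ell_1)>0$. Lemma 6.4 then yields $\lambda>0$ and $0\le\delta\le\theta^2\lambda$ such that, for $t=1$,
$$\lambda S(g_t)\le S(z_t)\le(\lambda+\delta)S(g_t). \tag{3}$$

Suppose (3) holds for $t$. Then Lemma 6.4 applies to both
$$z_{t+1}-\lambda g_{t+1}\qquad\text{and}\qquad(\lambda+\delta)g_{t+1}-z_{t+1}.$$
Their sum is $\delta g_{t+1}$. At an index where $S(g_{t+1})$ is maximal, one of the two contributes at least half. By Lemma 6.4, its $S$-vector is at least $\frac{\delta}{2\theta}S(g_{t+1})$ everywhere. So (3) holds for $t+1$ with $\delta$ multiplied by $1-\frac1{2\theta}$, and with $\lambda$ no smaller than before.

After $q$ such steps, $\delta\le W^{-3}\lambda$. Take $h=\lambda g_{q+1}$. ∎

*Proof of Lemma 6.3.* Let $N=2n(q+1)$, which is $W^{O(n)}$. Write $M=M_2M_1$, where both factors are operators of $n(q+1)$-gatherings. The adjoint $M_2^*$ is the operator of the reversed word, which is also such a gathering. Each $S(d_j)$ is a unit vector, so Lemma 6.5 gives $M_1d_k=h+r$ and $M_2^*d_j=h'+r'$. Thus
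$$c_{jk}=\langle h,h'\rangle+\langle r,h'\rangle+\langle h,r'\rangle+\langle r,r'\rangle .$$

Since $h$ and $h'$ are non-increasing, $h=\sum_i\beta_i\ell_i$ and $h'=\sum_i\beta'_i\ell_i$ with non-negative coefficients. Let $\beta$ and $\beta'$ be the sums of these coefficients. By (2), all inner products $\langle\ell_i,\ell_{i'}\rangle$ lie in $[1/W,W]$. We now bound the four terms.

- The first is at least $\beta\beta'/W$.
- The second equals $\sum_i\beta'_iS_i(r)\ge0$. Likewise, the third is non-negative.
- For the fourth, note that $r=\sum_iS_i(r)d_i$ with $0\le S_i(r)\le W^{-2}\beta$. Hence $\|r\|\le\sqrt2\,nW^{-2}\beta$, and similarly for $r'$. As $2n^2\le W^3$, we get $|\langle r,r'\rangle|\le\beta\beta'/W$.

Therefore $c_{jk}\ge0$. ∎

## 7 Comparison with the CVAS Construction

This section explains what we take from [1] and from elsewhere. The proofs do not depend on it.

**Similarities.** The Star Decomposition of [1] splits every word either into a gathering, in which all letters appear before any of them disappears, or into words over smaller alphabets. Section 4.3 uses the same dichotomy and the same descent, with connectivity in place of the alphabet. The Lifting Runs Theorem of [1] moves firing fractions between occurrences of transitions, keeps the total effect, and uses slack in the counters to keep the run legal. Theorem 4.1(b) does the same, with the gap providing the slack.

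**Differences.** In [1], redistribution inserts occurrences, whereas we use it to delete all but $n$ of them. Our guards may change sign during a run, so only the crossing transfers can be treated as additive. The other moves are frozen as linear maps, which are legal on every profile. Finally, one gathering is not enough for us. We repeat it until its effect is small and then absorb it into short words. This requires the sign reversal of Lemma 6.2 and the positivity of Lemma 6.3, which have no counterpart for CVAS.

**Other sources.** Measuring the loss of variance across a gap in the sorted levels is a standard argument in distributed averaging [8]. Lemma 6.5 is an elementary form of Birkhoff's contraction argument [2]. The closedness in Theorem 2.4 is the analogue, with partial transfers, of the compactness theorem of [4].

## 8 Lower Bound

We prove Theorem 2.6. The idea is that the small central barrel can act as a shuttle. It produces a circulation among the leaves that short words cannot imitate.

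Name the centre $0$ and the leaves $1,2,3$, with leaf indices taken modulo $3$. For the operator $M$ of a word, viewed as a matrix on $\mathbb R^V$, let $\hat M$ be its $3\times3$ block on the leaves. The matrix $M$ is stochastic and preserves the total amount of water. So all row and column sums of $\hat M$ lie in $[1-1/Q,1]$. Put
$$\phi_+(M)=\sum_{i=1}^3\hat M_{i,i-1},\qquad\phi_-(M)=\sum_{i=1}^3\hat M_{i,i+1},$$
and let $R$ be the cyclic shift given by $(Rx)_i=x_{i-1}$.

**Words that share two leaves.** Such a word has an operator of rank at most $2$, so $\hat M$ is singular. A doubly stochastic $3\times 3$ matrix with $\phi_-=0$ has the form $(1-s)I+sR$, and its determinant $(1-s)^3+s^3$ is positive. By compactness, there is $c_0>0$ such that all these words satisfy $\phi_-\ge c_0$ once $Q$ is large. The linear functional $\psi=\phi_+-(4/c_0)\phi_-$ is then negative on them.

**Words that share only edges.** If such a word has length $m$, then $\hat M_{ii}\ge1-m/Q$ for every leaf $i$. Hence $\psi(M)\le3m/Q$.

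**The shuttle.** Share $\{0,1\},\{0,2\},\{0,3\}$ in this order, and repeat this $\lfloor tQ\rfloor$ times. Every step but the first adds $(x_{i-1}-x_i)/(Q+1)$ to the level of the visited leaf $i$. So $\hat M\to e^{t(R-I)}$ as $Q\to\infty$. On this limit, $\psi=3t+O(t^2)$. Fix $t>0$ small enough that the shuttle has $\psi>2t$ for all large $Q$.

If the shuttle lies in $\mathcal K_m$, then some word of length at most $m$ has $\psi>2t$. This word shares only edges, so $m\ge2tQ/3$. ∎

## 9 Conclusion

We have shown that, on every graph, optimal water transport needs only boundedly many sharings (Theorem 2.2) and that exact reachability is decidable (Theorem 2.4).

**Complexity.** The threshold problem now lies between NP-hardness and NEXP. Theorem 2.6 concerns operators and large capacities, so it leaves open whether polynomially many sharings suffice for a single profile and identical barrels. For exact reachability, our algorithm terminates by compactness, and it would be interesting to bound its running time.

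**Finite descriptions.** We do not know whether $\Rightarrow$ is a finite union of polyhedra. Section 3.2 rules out a bound on the number of moves, but a bound on the number of suitably accelerated moves may still exist. Our algorithm also uses sharings on connected sets as moves, so it does not decide exact reachability by finitely many transfers alone.
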